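\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Ical}{\mathcal{I}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\tr}[1]{{}^{\mathsf T}\!#1}

\title{A short proof that almost every Cassaigne word is balanced}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
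Cassaigne, Labb\'e and Leroy proved that the ternary words produced by Cassaigne's continued fraction algorithm are almost surely balanced, and that the second Lyapunov exponent is negative, for every ergodic measure giving positive mass to the cylinder $[12121212]$.
We give a short proof.
It rests on five linear forms: each step of the algorithm moves four of them and replaces the remaining one by a weighted sum with total weight at most one.
The same argument shows that the exponent is negative exactly when almost every directive sequence is primitive.
We also give short proofs of their theorems on the symbolic representation of the algorithm and on the complexity $2n+1$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The additive Euclidean algorithm approximates an irrational number $\alpha$ by two fractions $p/q$ and $p'/q'$, one on each side.
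The errors $q\alpha-p$ and $q'\alpha-p'$ have opposite signs, and a step replaces one of them by their sum.
Hence the larger of their absolute values never increases.

Sturmian words are the combinatorial counterpart of this algorithm \cite[Chapter~2]{Lot02}.
They have $n+1$ factors of each length $n$, and they are \emph{balanced}: the numbers of occurrences of a letter in two factors of equal length differ by a bounded amount.
Cassaigne's algorithm, which is conjugate to a version of Selmer's, extends this picture to three letters \cite{CLL17,CLL22}.
There are then three errors, and the largest of them can increase.
We show that monotonicity returns if one follows five suitable combinations of the errors.

\subsection*{Results}
The algorithm is given by the set $\C=\{c_1,c_2\}$ of substitutions
\[
c_1:1\mapsto1,\ 2\mapsto13,\ 3\mapsto2,
\qquad
c_2:1\mapsto2,\ 2\mapsto13,\ 3\mapsto3,
\]
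and by their incidence matrices
\[
C_1=\begin{pmatrix}1&1&0\\0&0&1\\0&1&0\end{pmatrix},
\qquad
C_2=\begin{pmatrix}0&1&0\\1&0&0\\0&1&1\end{pmatrix}.
\]
A \emph{directive sequence} is an element $\gamma=(i_n)_{n\in\N}$ of $\{1,2\}^\N$, and $S$ is the shift.
For $m\le n$, put $\sigma_{[m,n)}=c_{i_m}\cdots c_{i_{n-1}}$ and $M_{[m,n)}=C_{i_m}\cdots C_{i_{n-1}}$.
Let $s_1\ge s_2\ge s_3$ denote singular values.
The \emph{Lyapunov exponents} $\theta_j^\mu$ of an ergodic measure $\mu$ are the almost sure limits of $\frac1n\log s_j(M_{[0,n)})$.
This agrees with the definition by exterior powers, because $\|\wedge^2M\|_2=s_1(M)s_2(M)$.

Our main purpose is to prove the following theorem.
It is \cite[Theorem~C]{CLL22}, whose proof gives the constant $\frac45$ in place of $\frac34$.

\begin{maintheorem}\label{thm:main}
Let $\mu$ be an ergodic shift-invariant Borel probability measure on $\{1,2\}^\N$ with $\mu([12121212])>0$.
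Then the word $\lim_{n\to\infty}\sigma_{[0,n)}(1^\omega)$ is balanced for $\mu$-almost every $\gamma$, and
\[
\theta_2^\mu\le\tfrac18\,\mu([12121212])\log\tfrac34<0.
\]
\end{maintheorem}

The proof also identifies the optimal hypothesis.
Call $\gamma$ \emph{primitive} if, for each $m$, the matrix $M_{[m,n)}$ is positive for all large $n$.
Let $\Pcal$ be the set of primitive sequences.

\begin{maintheorem}\label{thm:sharp}
Let $\mu$ be an ergodic shift-invariant Borel probability measure on $\{1,2\}^\N$.
If $\mu(\Pcal)=1$, then $\lim_{n\to\infty}\sigma_{[0,n)}(1^\omega)$ is almost surely balanced and $\theta_2^\mu<0$.
Otherwise $\theta_2^\mu=0$.
\end{maintheorem}

We then recover the two other main results of \cite{CLL22}, namely its Theorems~A and~B.
Let $\Delta=\{\bx\in\R^3_{\ge0}\mid\|\bx\|_1=1\}$, and let $\Ical$ be the set of points of $\Delta$ with rationally independent entries.
Cassaigne's map is $f_C(\bx)=C_i^{-1}\bx/\|C_i^{-1}\bx\|_1$, where $i=1$ if $x_1\ge x_3$ and $i=2$ otherwise.

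\begin{maintheorem}\label{thm:coding}
For every $\gamma$, the set $\Delta\cap\bigcap_nM_{[0,n)}\R^3_{\ge0}$ is a single point $\pi(\gamma)$.
The map $\pi$ is continuous and onto $\Delta$.
It restricts to a Borel isomorphism $\Pcal\to\Ical$ that conjugates $S$ to $f_C$.
It is therefore an isomorphism of measure-preserving systems for every invariant probability measure carried by $\Pcal$, or by $\Ical$, and the corresponding measure on the other side.
\end{maintheorem}

A \emph{$\C$-adic word} directed by $\gamma$ is an infinite word of the form $\lim_n\sigma_{[0,n)}(a_n)$, where the $a_n$ are letters.
Dendric words are defined in Section~\ref{sec:complexity}.

\begin{maintheorem}\label{thm:complexity}
For a $\C$-adic word $\bw$ directed by $\gamma$, the following are equivalent:
\begin{enumerate}[\rm(i)]
\item $\bw$ has $2n+1$ factors of each length $n$;
\item the letter frequencies of $\bw$ are rationally independent;
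\item $\gamma$ is primitive;
\item $\bw$ is uniformly recurrent and dendric on the alphabet $\{1,2,3\}$.
\end{enumerate}
\end{maintheorem}

\subsection*{Example}
For $\gamma=1212\cdots$, the lengths $y_n=|\sigma_{[0,n)}(2)|$ are the Padovan numbers $1,2,2,3,4,5,7,9,\dots$.
They satisfy both $y_n=y_{n-2}+y_{n-3}$ and $y_n=y_{n-1}+y_{n-5}$.
For $n\ge5$, the lengths of the images of $1,2,3$ under $\sigma_{[0,n)}$ form a triple $(x,y,z)$ for which
\[
x,\qquad y-x,\qquad x-y+z,\qquad y-z,\qquad z
\]
are, in some order, the five preceding terms $y_{n-5},\dots,y_{n-1}$.
These are our five forms.
They keep a record of earlier middle terms along any directive sequence.

\subsection*{Comparison with earlier proofs}
We use the scheme of Avila and Delecroix \cite{AD19}, as does \cite{CLL22}: find a norm that does not grow, find a word that contracts it, and apply the ergodic theorem.
The semi-norm $\max-\min$ of \cite{CLL22} can grow.
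The matrices are therefore grouped there into blocks $C_1C_2^kC_1$ and $C_2C_1^kC_2$ of unbounded length, and contraction is obtained from a hyperplane arrangement and a table of 36 cases.
That proof also requires weak convergence and the existence of frequencies, in order to apply a balance criterion from \cite{BD14}.

For the absolutely continuous measure of Selmer's algorithm, $\theta_2<0$ is due to Nakaishi \cite{Nak06}.
The simplest earlier proof we know, and the closest to ours, is that of Berth\'e, Steiner and Thuswaldner \cite[Section~5.2]{BST21}.
They pass to a cocycle of $2\times2$ matrices depending on the point, and check that its four two-step products have norm one.
They then find a region where a four-step product has smaller norm, and integrate.
With a computer they also obtain, for that measure, a much better bound than ours.
In our coordinates their norm is $\max(|y-x|,|y-z|)$, so it uses two of the five forms.
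Their characterization of the Pisot products of Selmer matrices corresponds to Theorem~\ref{thm:sharp} for periodic orbits.

The new ingredient here is Lemma~\ref{lem:key}.
With all five forms, the norm is monotone at every single step, by one identity and without any discussion of signs or regions.
Contraction on the whole cylinder $[12121212]$ is then read off by following five symbols.
Apart from the existence of the exponents, the proof of Theorem~\ref{thm:main} uses only Birkhoff's theorem and the min-max formula for singular values.

For Theorem~\ref{thm:complexity}, the classification of bispecial factors in \cite{CLL17,CLL22} (see also \cite{GLL21}) is replaced by one descent argument, Lemma~\ref{lem:descent}.

\subsection*{Structure of the article}
Section~\ref{sec:setting} fixes notation, Section~\ref{sec:norm} introduces the norm, and Section~\ref{sec:balance} completes the proof of Theorem~\ref{thm:main}.
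That proof does not depend on the rest of the article.
Theorems~\ref{thm:sharp}, \ref{thm:coding} and~\ref{thm:complexity} are proved in Sections~\ref{sec:primitive}, \ref{sec:coding} and~\ref{sec:complexity}.

\section{The algorithm and its words}\label{sec:setting}

For a finite word $u$, let $\vec u=(|u|_1,|u|_2,|u|_3)$, so that $\overrightarrow{c_i(u)}=C_i\vec u$.
Given $\gamma$ and $\bv\in\R^3$, we write
\[
\bv_n=(x_n,y_n,z_n)=\tr{M_{[0,n)}}\bv .
\]
Thus
\begin{equation}\label{eq:step}
\bv_{n+1}=\begin{cases}(x_n,\ x_n+z_n,\ y_n)&\text{if }i_n=1,\\(y_n,\ x_n+z_n,\ z_n)&\text{if }i_n=2.\end{cases}
\end{equation}

A \emph{limit vector} of $\gamma$ is a point $\ff$ of $\Delta\cap\bigcap_nM_{[0,n)}\R^3_{\ge0}$.
One exists by compactness.
The normalization $\ff^{(n)}\in\Delta$ of $M_{[0,n)}^{-1}\ff$ is a limit vector of $S^n\gamma$.
If $\bv\perp\ff$, then $\bv_n\perp\ff^{(n)}$.

\begin{lemma}\label{lem:limit}
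Suppose that $1$ and $2$ both occur infinitely often in $\gamma$.
Then the three words $\sigma_{[0,n)}(a)$, $a\in\{1,2,3\}$, converge to the same infinite word $\bw(\gamma)$.
In particular, $\bw(\gamma)=\lim_n\sigma_{[0,n)}(1^\omega)$ and $\bw(\gamma)=c_{i_0}(\bw(S\gamma))$.
\end{lemma}

\begin{proof}
For $\bv=(1,1,1)$, the entries of $\bv_n$ are the lengths of the three words.
By \eqref{eq:step}, $y_{n+2}>y_n$.
Moreover $x_n$ (resp.\ $z_n$) equals $y_m$ for the last $m<n$ with $i_m=2$ (resp.\ $i_m=1$).
So all three lengths tend to infinity.

On first letters, $c_1$ maps $\{1,2,3\}$ into $\{1,2\}$ and $\{1,2\}$ to $1$, while $c_2$ preserves $\{1,2\}$.
Hence, if $k<l<n$ and $i_k=i_l=1$, all three words $\sigma_{[0,n)}(a)$ begin with $\sigma_{[0,k)}(1)$.
\end{proof}

\section{A norm that does not increase}\label{sec:norm}

For $\bv=(x,y,z)$, define
\[
T(\bv)=(x,\ y-x,\ x-y+z,\ y-z,\ z)
\qquad\text{and}\qquad
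\|\bv\|_T=\|T(\bv)\|_\infty .
\]
Since $T$ is linear and injective, $\|\cdot\|_T$ is a norm on $\R^3$.

\begin{lemma}\label{lem:key}
If $T(\bv_n)=(t_1,t_2,t_3,t_4,t_5)$, then
\begin{equation}\label{eq:five}
T(\bv_{n+1})=\begin{cases}(t_1,\ t_5,\ t_4,\ t_3,\ y_n)&\text{if }i_n=1,\\(y_n,\ t_3,\ t_2,\ t_1,\ t_5)&\text{if }i_n=2.\end{cases}
\end{equation}
If moreover $\bv$ is orthogonal to a limit vector $\ff$, then
\begin{equation}\label{eq:average}
|y_n|\le\bigl(1-f_2^{(n)}\bigr)\|\bv_n\|_T .
\end{equation}
In that case the sequence $\|\bv_n\|_T$ is non-increasing.
\end{lemma}

\begin{proof}
Equation~\eqref{eq:five} follows from \eqref{eq:step}, since
\begin{align*}
T(x,\,x+z,\,y)&=(x,\ z,\ y-z,\ x-y+z,\ y),\\
T(y,\,x+z,\,z)&=(y,\ x-y+z,\ y-x,\ x,\ z).
\end{align*}
The entries of $\ff^{(n)}$ are nonnegative with sum $1$, and
\[
y_n=y_n-\langle\bv_n,\ff^{(n)}\rangle=f_1^{(n)}t_2+f_3^{(n)}t_4 .
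\]
This gives \eqref{eq:average}.
\end{proof}

Let $0<\rho<1$.
A word $u\in\{1,2\}^*$ is \emph{$\rho$-contracting} if $\|\bv_{|u|}\|_T\le\rho\|\bv\|_T$ whenever $\gamma$ begins with $u$ and $\bv$ is orthogonal to a limit vector of $\gamma$.

\begin{lemma}\label{lem:contract}
The word $12121212$ is $\frac34$-contracting.
\end{lemma}

\begin{proof}
By \eqref{eq:five}, the first five steps replace all the entries of $T(\bv)$:
\begin{align*}
(t_1,t_2,t_3,t_4,t_5)&\xrightarrow{1}(t_1,t_5,t_4,t_3,y_0)\xrightarrow{2}(y_1,t_4,t_5,t_1,y_0)\xrightarrow{1}(y_1,y_0,t_1,t_5,y_2)\\
&\xrightarrow{2}(y_3,t_1,y_0,y_1,y_2)\xrightarrow{1}(y_3,y_2,y_1,y_0,y_4).
\end{align*}
For $0\le k\le4$, the vector $\ff^{(k)}$ is a nonnegative combination of the columns of
\[
(C_1C_2)^2=\begin{pmatrix}1&2&1\\1&1&1\\1&1&0\end{pmatrix}
\qquad\text{or}\qquad
(C_2C_1)^2=\begin{pmatrix}0&1&1\\1&1&1\\1&2&1\end{pmatrix}.
\]
Each column has middle entry $1$ and sum at most $4$, so $f_2^{(k)}\ge\frac14$.
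By Lemma~\ref{lem:key}, $|y_k|\le\frac34\|\bv\|_T$ for these $k$.
Hence $\|\bv_8\|_T\le\|\bv_5\|_T\le\frac34\|\bv\|_T$.
\end{proof}

\section{Balance property and the second Lyapunov exponent}\label{sec:balance}

The passage from contraction to balance is classical.
It uses the prefix decomposition of Dumont and Thomas \cite{DT89}, as in \cite[Theorem~5.8]{BD14}.
We include the argument, which is short for these substitutions.

\begin{lemma}\label{lem:prefix}
Suppose that $1$ and $2$ both occur infinitely often in $\gamma$.
For every $\bv\in\R^3$ and every prefix $p$ of $\bw(\gamma)$, we have $|\langle\bv,\vec p\,\rangle|\le\sum_{n\ge0}|x_n|$.
\end{lemma}

\begin{proof}
The only image of a letter with length greater than one is $13$.
Starting from $p_0=p$, we thus find prefixes $p_n$ of $\bw(S^n\gamma)$ such that $p_n$ is $c_{i_n}(p_{n+1})$ or $c_{i_n}(p_{n+1})1$.
Then $\langle\bv_n,\vec p_n\rangle-\langle\bv_{n+1},\vec p_{n+1}\rangle$ is $0$ or $x_n$.
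Since $\sigma_{[0,n)}(p_n)$ is a prefix of $p$, Lemma~\ref{lem:limit} shows that $p_n$ is empty for large $n$.
Summing over $n$ gives the result.
\end{proof}

\begin{proposition}\label{prop:ergodic}
Let $u$ be a $\rho$-contracting word containing both letters, and let $\mu$ be ergodic with $\mu([u])>0$.
Then $\bw(\gamma)$ is almost surely balanced, and $\theta_2^\mu\le\frac{\mu([u])}{|u|}\log\rho$.
\end{proposition}

\begin{proof}
Let $K_n$ be the number of occurrences of $u$ in $i_0\cdots i_{n-1}$.
By Birkhoff's theorem, $K_n/n\to\mu([u])$ almost surely.
Fix such a $\gamma$, in which both letters then occur infinitely often, and a limit vector $\ff$.
At least $K_n/|u|$ of the occurrences are pairwise disjoint.
For $\bv\perp\ff$, each of them contracts the norm by $\rho$, and no step increases it.
Hence
\begin{equation}\label{eq:decay}
\|\bv_n\|_T\le\rho^{K_n/|u|}\|\bv\|_T\qquad\text{for all }\bv\in\ff^\perp .
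\end{equation}

By the min-max formula, $s_2(M_{[0,n)})$ is at most the Euclidean operator norm of $\tr{M_{[0,n)}}$ on the plane $\ff^\perp$.
By \eqref{eq:decay}, this norm is $O(\rho^{K_n/|u|})$.
The bound on $\theta_2^\mu$ follows.

For a letter $j$, take $\bv=e_j-f_j(1,1,1)\in\ff^\perp$.
By \eqref{eq:decay}, $B=\sum_n|x_n|$ is finite.
Lemma~\ref{lem:prefix} gives $\bigl||p|_j-f_j|p|\bigr|\le B$ for every prefix $p$ of $\bw(\gamma)$.
A factor is the difference of two prefixes, so the numbers of letters $j$ in two factors of equal length differ by at most $4B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Proposition~\ref{prop:ergodic} to the word of Lemma~\ref{lem:contract}.
\end{proof}

\section{Primitive sequences}\label{sec:primitive}

Say that $\gamma$ is \emph{paired from $m$} if $S^m\gamma$ is a concatenation of blocks $11$ and $22$.
The next criterion is from \cite{CLL17,CLL22}; we give a direct proof.

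\begin{lemma}\label{lem:primitive}
A directive sequence is primitive if and only if there is no $m$ from which it is paired.
\end{lemma}

\begin{proof}
The $j$th row of $M_{[m,n)}$ is $\bv_n$, where $\bv$ is chosen so that $\bv_m=e_j$.
In \eqref{eq:step}, the letter $1$ exchanges $e_2$ and $e_3$ and sends $e_1$ to $(1,1,0)$.
The letter $2$ exchanges $e_2$ and $e_1$ and sends $e_3$ to $(0,1,1)$.
If $\gamma$ is paired from $m$, the second row therefore stays in $\{e_1,e_2,e_3\}$, and $\gamma$ is not primitive.

If there is no such $m$, every row reaches $(1,1,0)$ or $(0,1,1)$.
It keeps that support until the next letter $1$ or the next letter $2$, respectively.
It then becomes positive, and stays so.
\end{proof}

\begin{lemma}\label{lem:contracting-prefix}
Every primitive sequence has a contracting prefix containing both letters.
\end{lemma}

\begin{proof}
Follow the position of an entry of $T(\bv)$ under \eqref{eq:five}.
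The letter $1$ acts by $1\to1$, $5\to2$, $3\leftrightarrow4$, and discards position $2$.
The letter $2$ acts by $5\to5$, $1\to4$, $3\leftrightarrow2$, and discards position $4$.
An entry that is never discarded either stays forever in position $1$ or $5$, or reaches position $3$.
In the first case $\gamma$ is constant.
In the second case $\gamma$ is paired from that time on.
Lemma~\ref{lem:primitive} excludes both.
So there is $n$ such that the word $i_0\cdots i_{n-1}$ replaces all entries of $T(\bv)$ by terms among $y_0,\dots,y_{n-1}$.

Choose $\ell\ge n$ such that $M_{[k,\ell)}$ is positive for all $k<n$.
The word $u=i_0\cdots i_{\ell-1}$ contains both letters, since no power of $C_1$ or $C_2$ is positive.
There is $\varepsilon\in(0,1)$ such that, for $k<n$, every point of $\Delta\cap M_{[k,\ell)}\R^3_{\ge0}$ has middle entry at least $\varepsilon$.
By Lemma~\ref{lem:key}, $u$ is $(1-\varepsilon)$-contracting.
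\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
If $\mu(\Pcal)=1$, one of the countably many words given by Lemma~\ref{lem:contracting-prefix} has a cylinder of positive measure, and Proposition~\ref{prop:ergodic} applies.

Otherwise $\mu(\Pcal)=0$ by ergodicity, so almost every $\gamma$ is paired from some $m$.
If $\bv_m=e_2$, then $\bv_n\in\{e_1,e_2,e_3\}$ for all $n\ge m$.
By Oseledets' theorem \cite{Ose68}, for almost every $\gamma$ and every $\bv\ne0$, the limit of $\frac1n\log\|\bv_n\|$ is a Lyapunov exponent.
So one exponent is zero.
The three exponents sum to zero because $|\det C_i|=1$, so the middle one is zero.
\end{proof}

\section{Rational dependencies and symbolic representation}\label{sec:coding}

\begin{proposition}\label{prop:limit-vector}
Every $\gamma$ has a unique limit vector $\ff$, and $\ff\in\Ical$ if and only if $\gamma\in\Pcal$.
If both letters occur infinitely often in $\gamma$, then $\ff$ is the vector of letter frequencies of $\bw(\gamma)$.
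\end{proposition}

\begin{proof}
Let $\ff$ be a limit vector, and suppose first that both letters occur infinitely often.
For $\bv=e_j-f_j(1,1,1)$, the entries of $\bv_n$ are the numbers $|\sigma_{[0,n)}(a)|_j-f_j|\sigma_{[0,n)}(a)|$.
They are bounded by Lemma~\ref{lem:key}, while the lengths tend to infinity.
So the letter proportions in the three words $\sigma_{[0,n)}(a)$ tend to $\ff$.
This proves uniqueness.
It also gives the frequencies, since $\bw(\gamma)$ is a concatenation of these three words for every $n$.

For $\bg\in\R^3_{\ge0}$ we have
\begin{equation}\label{eq:squares}
C_1^2\bg=(g_1+g_2+g_3,\ g_2,\ g_3),\qquad C_2^2\bg=(g_1,\ g_2,\ g_1+g_2+g_3).
\end{equation}
Hence the only limit vectors of $1^\omega$ and $2^\omega$ are $e_1$ and $e_3$.
Uniqueness follows for all eventually constant sequences.

Suppose that $\gamma$ is paired from $m$.
Each map in \eqref{eq:squares} preserves the middle entry and raises the sum by at least that entry.
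Thus $kf_2^{(m)}\le1$ for all $k$, and $f_2^{(m)}=0$.
This is a rational relation between the entries of $\ff$.

Finally, suppose that $\gamma$ is primitive and that $\bv\perp\ff$ is a nonzero integer vector.
The positive integers $\|\bv_n\|_T$ never increase.
By Lemma~\ref{lem:contracting-prefix}, applied to the shifts of $\gamma$, they decrease infinitely often.
This is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coding}]
The nested compact sets $\Delta\cap M_{[0,n)}\R^3_{\ge0}$ shrink to the point $\pi(\gamma)$, so $\pi$ is continuous.
The cones $C_1\R^3_{\ge0}$ and $C_2\R^3_{\ge0}$ are the parts of $\R^3_{\ge0}$ where $x_1\ge x_3$ and $x_1\le x_3$.
Let $\delta(\bx)$ be the sequence of branches used along the $f_C$-orbit of $\bx$.
The map $\delta$ is Borel, $\pi\circ\delta$ is the identity, and $\delta\circ f_C=S\circ\delta$.

By Proposition~\ref{prop:limit-vector}, $\pi^{-1}(\Ical)=\Pcal$.
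If $\gamma\in\Pcal$ and $\ff=\pi(\gamma)$, then $f_1^{(n)}\ne f_3^{(n)}$ for all $n$.
So $i_n$ is the branch used by $f_C$ at $\ff^{(n)}$, and $\delta(\ff)=\gamma$.
Therefore $\pi$ and $\delta$ are mutually inverse on $\Pcal$ and $\Ical$.
\end{proof}

\section{Factor complexity}\label{sec:complexity}

Let $p(n)$ be the number of factors of length $n$ of an infinite word $\bw$, and put $d(n)=p(n+1)-p(n)$.
The \emph{extension graph} $G(u)$ of a factor $u$ is bipartite.
It has a left vertex $a$ for each factor $au$, a right vertex $b$ for each factor $ub$, and an edge for each factor $aub$.
Counting vertices and edges gives
\begin{equation}\label{eq:second}
d(n+1)-d(n)=\sum_{|u|=n}\bigl(\#\text{edges of }G(u)-\#\text{vertices of }G(u)+1\bigr).
\end{equation}
The term of a forest is at most zero, and it is zero exactly for a tree.
We call $\bw$ \emph{dendric on $\{1,2,3\}$} if all three letters occur and every $G(u)$ is a tree.
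The condition on the letters is implicit in \cite{CLL22}; it rules out Sturmian words on $\{1,3\}$.

\subsection{Extension graphs have no cycle}
A \emph{split} is an unordered pair of disjoint sets of letters, called its sides.
The \emph{left splits} are $1|23$ and $2|3$, and the \emph{right splits} are $12|3$ and $1|2$.
A \emph{rectangle} in $\bw$ is a triple $(X,u,Y)$, made of a left split, a word and a right split, with the following property.
For each of the four choices of a side of $X$ and a side of $Y$, some factor $aub$ of $\bw$ has $a$ and $b$ in the chosen sides.
The \emph{weight} of the rectangle is $2|u|$, plus $1$ if $X=2|3$, plus $1$ if $Y=1|2$.

\begin{lemma}\label{lem:descent}
If $c_i(\bw')$ has a rectangle, then $\bw'$ has a rectangle of smaller weight.
\end{lemma}

\begin{proof}
Reversing words and exchanging the letters $1$ and $3$ swaps $c_1$ with $c_2$, and left splits with right splits, preserving weights.
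The argument below involves only finite factors, so we may assume $i=1$.

Cut $c_1(\bw')$ into the blocks $1$, $13$, $2$.
There is a cut before every letter other than $3$, and $3$ is always preceded by $1$.
In a rectangle $(X,u,Y)$, a nonempty $u$ has two left extensions, so it does not begin with $3$.
For the same reason, $Y=1|2$ if $u$ is empty.
Thus a cut follows $a$ in each of the four factors $aub$.
The block ending with $a$ is the image of $\tau(a)$, where the transposition $\tau=(2\,3)$ preserves both left splits.

If $Y=1|2$, a cut precedes $b$, so $u=c_1(t)$.
The word $t$ is the same in the four factors because $c_1$ is injective.
The next block is the image of $1$ or $2$ when $b=1$, and of $3$ when $b=2$.
So $(X,t,12|3)$ is a rectangle in $\bw'$, with $|t|\le|u|$.

If $Y=12|3$, then $u$ is nonempty and can be followed by $3$, so $u=c_1(t)1$.
The block starting at this last letter is $c_1(2)$ when $b=3$, and $c_1(1)$ otherwise.
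So $(X,t,1|2)$ is a rectangle in $\bw'$, with $|t|<|u|$.

In both cases the weight decreases.
\end{proof}

\begin{proposition}\label{prop:forest}
If both letters occur infinitely often in $\gamma$, every extension graph of $\bw(\gamma)$ is a forest.
\end{proposition}

\begin{proof}
Any two distinct letters are separated by a right split.
If a cycle of $G(u)$ passes through the left vertex $1$, each of its two neighbours on the cycle is also joined to $2$ or $3$.
This gives a rectangle with $X=1|23$.
Any other cycle has length four and gives a rectangle with $X=2|3$.
Applying Lemma~\ref{lem:descent} to $\bw(\gamma),\bw(S\gamma),\dots$ would then produce an infinite decreasing sequence of weights.
\end{proof}

\subsection{Factor complexity of $\C$-adic words}
The lower bound we need is Tijdeman's \cite{Tij99}.
An algebraic proof of it is due to Andrieu and Cassaigne \cite[Chapter~3]{And26}, and the argument below is in that spirit.

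\begin{lemma}\label{lem:tijdeman}
If a ternary word has a vector of letter frequencies $\ff\in\Ical$, then $d(n)\ge2$ for all $n$.
\end{lemma}

\begin{proof}
Consider the Rauzy graph whose vertices are the factors of length $n$ and whose edges are the factors of length $n+1$, directed from prefix to suffix.
It is connected, so its real circulations form a rational subspace of dimension $d(n)+1$.
Adding the weights of the edges with the same first letter maps this space onto a rational subspace $V\subseteq\R^3$.
Any limit point of the empirical distributions of edges along prefixes of the word is a circulation, and it is mapped to $\ff$.
Since $\ff\in\Ical$, we get $V=\R^3$, so $d(n)+1\ge3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complexity}]
By \eqref{eq:second}, (iv) implies (i).

Suppose first that $\gamma$ is eventually constant.
Since $c_1^k(a)\in1^*\cup1^*2\cup1^*3$ and $c_2^k(a)\in3^*\cup13^*\cup23^*$, the word $\bw$ is eventually periodic.
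Then all four conditions fail.
From now on both letters occur infinitely often, so $\bw=\bw(\gamma)$.
Proposition~\ref{prop:limit-vector} shows that (ii) and (iii) are equivalent.

Assume (ii).
All three letters occur, so $d(0)=2$.
By Proposition~\ref{prop:forest} and \eqref{eq:second}, $d$ is non-increasing.
By Lemma~\ref{lem:tijdeman}, it is constant.
So every term in \eqref{eq:second} vanishes, and every $G(u)$ is a tree.
Each prefix of $\bw$ is a prefix of all three words $\sigma_{[0,n)}(a)$ for large $n$, so $\bw$ is uniformly recurrent.
This proves (iv).

Finally, assume that (iii) fails, so that $\gamma$ is paired from some $m$.
On $\{1,3\}$, the substitutions $c_1^2$ and $c_2^2$ are the elementary Sturmian morphisms $1\mapsto1,\ 3\mapsto13$ and $1\mapsto13,\ 3\mapsto3$.
Both are used infinitely often, so $\bw(S^m\gamma)$ is Sturmian.
The image of a Sturmian word under an injective morphism has complexity $n+k$ for some $k$ and all large $n$ \cite[Proposition~8]{Cas98}.
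This applies to $\bw=\sigma_{[0,m)}(\bw(S^m\gamma))$, so (i) fails.
\end{proof}

\end{document}
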